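\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Shortest Confidence Intervals Based on Thresholding Estimators in Gaussian Regression: A Simple Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
P\"{o}tscher and Schneider (2010) determined the shortest fixed-width confidence intervals based on the LASSO, the adaptive LASSO, and hard-thresholding, and found them to be symmetric. A short, self-contained proof of their theorem is given that treats the three estimators at once. Inverting the estimator turns the coverage probability into the standard normal probability of an interval. The least favorable of these intervals is both the shortest and the farthest from the origin. This gives a single formula for the infimal coverage probability, from which the optimality of symmetric intervals can be read off. The same device yields a short proof of the asymptotic results for unknown variance.

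\emph{MSC Subject Classifications:} Primary 62F25; secondary 62J07.

\emph{Keywords:} penalized least squares, LASSO, adaptive LASSO, thresholding, confidence interval, infimal coverage probability.
\end{abstract}

\section{Introduction}

Penalized least squares estimators such as the LASSO (Tibshirani (1996)) and the adaptive LASSO (Zou (2006)) select and estimate coefficients in one step. With orthogonal regressors they act on each least squares coefficient separately by thresholding it. Their finite-sample distributions, and that of the hard-thresholding estimator, are non-normal and depend on the unknown parameter; see P\"{o}tscher and Leeb (2009) and P\"{o}tscher and Schneider (2009). The level of a confidence interval built around such an estimator therefore has to be found by minimizing the coverage probability over the parameter.

P\"{o}tscher (2009) carried out this minimization for hard-thresholding. P\"{o}tscher and Schneider (2010), henceforth PS, did so for the LASSO and the adaptive LASSO. Their main result (Theorem 5 in PS) states that in each of the three cases there is a unique shortest interval of a given level, that it is symmetric, and that its half-length solves an explicit equation. The proof starts from three separately derived coverage formulae. The one for the adaptive LASSO needs a derivative calculation, two auxiliary lemmata, and several case distinctions. A compactness and perturbation argument is then carried out for each estimator. Schneider (2016), also working from finite-sample distributions, extends the results to componentwise thresholding with a growing number of regressors. Ewald and Schneider (2018) obtain the infimal coverage probability for the LASSO under general full-rank designs without using its distribution. They show that the worst case occurs at infinity, which is not so for the other two estimators. Amann and Schneider (2023) give asymptotic confidence regions for the adaptive LASSO beyond the orthogonal case.

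The present paper proves the theorem of PS in full by one argument. The standard normal probability of an interval decreases if the interval is shortened or if its midpoint is moved away from zero. For all three estimators, the difference between the inverse of the thresholding rule and the identity is a nonnegative, nonincreasing, convex function on $[0,\infty)$. Convexity identifies the shortest of the intervals that determine the coverage probability, and monotonicity shows that the same interval is the farthest from zero. Making the confidence interval symmetric leaves the length of this least favorable interval unchanged and moves it toward zero. No distributional result for the estimators and no lemma from PS is used.

The ingredients have precedents. The monotonicity just quoted is the one-dimensional case of the inequality of Anderson (1955). Describing a thresholding rule through its inverse is standard: our function $d$ plays the part of the derivative of the penalty in Fan and Li (2001). The location of the worst case was found by P\"{o}tscher (2009) and PS, and PS already use convexity to compare the lengths of two intervals in one step of their proof for the adaptive LASSO. What we add is the observation that this comparison, paired with a comparison of midpoints, settles the whole problem. We know of no earlier proof along these lines.

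Section 2 describes the model and the estimators. Section 3 states the coverage formula and the main theorem. Section 4, on which the main theorem does not depend, treats unknown variance. The proofs are in the Appendix.

\section{The Model and the Thresholding Rules}

As in PS, we work in the location model to which regression with orthogonal regressors reduces. Thus $y_1,\ldots,y_n$ are independent $N(\theta,\sigma^2)$ variables with $\theta\in\mathbb{R}$ and $\sigma>0$. We write $\bar y$ for their mean, and $\Phi$ and $\phi$ for the standard normal distribution function and density. For a threshold $\eta>0$, define rules $t(x)=t(x;\eta)$ on $\mathbb{R}$ and functions $d(u)=d(u;\eta)$ on $[0,\infty)$ by
\[
\begin{array}{lll}
\text{LASSO:} & t_S(x)=\operatorname{sign}(x)(|x|-\eta)_+, & d_S(u)=\eta,\\[3pt]
\text{hard-thresholding:} & t_H(x)=x\,\mathbf{1}(|x|>\eta), & d_H(u)=(\eta-u)_+,\\[3pt]
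\text{adaptive LASSO:} & t_A(x)=x(1-\eta^2/x^2)_+, & d_A(u)=\sqrt{u^2/4+\eta^2}-u/2,
\end{array}
\]
with $t_A(0)=0$. Given a tuning parameter $\eta_n>0$, the estimator is $\hat\theta=t(\bar y;\sigma\eta_n)$. The subscripts $S$, $H$, $A$ are omitted from statements that apply to all three rules.

Both $t$ and $d$ are positively homogeneous of degree one in their two arguments jointly. They also have the following properties.

\begin{enumerate}
\item[(P1)] The rule $t$ is odd, takes no nonzero value twice, and satisfies $t(x)\geq\min(x,0)$. For every $u\geq0$,
\begin{equation}
t(x)\leq u\quad\Longleftrightarrow\quad x\leq u+d(u).  \label{inv}
\end{equation}
\item[(P2)] The function $d$ is continuous, nonnegative, nonincreasing, and convex, and $u+d(u)\geq d(0)=\eta$.
\end{enumerate}

For the LASSO and for hard-thresholding these are immediate. For the adaptive LASSO, $t_A$ is nonpositive on $(-\infty,\eta]$ and strictly increasing on $[\eta,\infty)$, and $u+d_A(u)\geq\eta$ is the positive root of $x-\eta^2/x=u$. This gives (\ref{inv}). The function $d_A$ is positive and decreasing because it equals $\eta^2/(u/2+\sqrt{u^2/4+\eta^2})$. It is convex because the square root is the Euclidean norm of $(u/2,\eta)$.

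\section{Confidence Intervals with Known Variance}

Let $n\geq1$ and let $\sigma$ be known. We study the intervals
\[
C_n=[\hat\theta-\sigma a_n,\ \hat\theta+\sigma b_n],
\]
where $a_n$ and $b_n$ are nonnegative constants.

\subsection{One formula for the infimal coverage probability}

The following result combines Propositions 1--3 of PS, the second of which is due to P\"{o}tscher (2009).

\begin{proposition}
\label{cover}
For each of the three estimators,
\begin{multline}
\inf_{\theta\in\mathbb{R}}P_{n,\theta,\sigma}(\theta\in C_n)
=\Phi\bigl(n^{1/2}[\min(a_n,b_n)-\eta_n]\bigr)\\
-\Phi\bigl(-n^{1/2}[\max(a_n,b_n)+d(a_n+b_n;\eta_n)]\bigr).  \label{formula}
\end{multline}
\end{proposition}

\begin{remark}
\upshape Apart from rescaling, the proof uses only (P1) and (P2). Formula (\ref{formula}) therefore also holds for firm thresholding (Gao and Bruce (1997)), where $d(u)=(\eta-u/\gamma)_+$ with $\gamma>1$. It is not claimed for the SCAD estimator of Fan and Li (2001), whose function $d$ is not convex.
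\end{remark}

\subsection{The shortest interval is symmetric}

We can now state Theorem 5 of PS, together with the comparison of lengths that they draw from it.

\begin{theorem}
\label{main}
Let $n\geq1$ and $0<\delta<1$. For each of the three estimators, the class of intervals $C_n$ with infimal coverage probability at least $\delta$ has exactly one shortest member. It is given by $a_n=b_n=a_n^\ast$, where $a_n^\ast$ is the unique nonnegative solution of
\begin{align}
\Phi(n^{1/2}(a_n-\eta_n))-\Phi(-n^{1/2}(a_n+\eta_n))&=\delta &&\text{for }\hat\theta_S,  \label{eqS}\\
\Phi(n^{1/2}(a_n-\eta_n))-\Phi(-n^{1/2}a_n)&=\delta &&\text{for }\hat\theta_H,  \label{eqH}\\
\Phi(n^{1/2}(a_n-\eta_n))-\Phi\bigl(-n^{1/2}\sqrt{a_n^2+\eta_n^2}\bigr)&=\delta &&\text{for }\hat\theta_A.  \label{eqA}
\end{align}
The infimal coverage probability of this interval equals $\delta$. Moreover, $a_{n,H}^\ast>\eta_n/2$ and
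\begin{equation}
a_{n,H}^\ast>a_{n,A}^\ast>a_{n,S}^\ast>n^{-1/2}\Phi^{-1}((1+\delta)/2)>0.  \label{order}
\end{equation}
\end{theorem}

The last positive term in (\ref{order}) is the half-length, in units of $\sigma$, of the usual interval around $\bar y$. If $n^{1/2}\eta_n\to\infty$, the subtracted terms in (\ref{eqS})--(\ref{eqA}) tend to zero at $a_n=a_n^\ast$. Hence $a_n^\ast=\eta_n+n^{-1/2}\Phi^{-1}(\delta)+o(n^{-1/2})$ in all three cases, as noted in PS.

\section{Confidence Intervals with Unknown Variance}

For $n\geq2$ put $\hat\sigma^2=(n-1)^{-1}\sum_i(y_i-\bar y)^2$, $\tilde\theta=t(\bar y;\hat\sigma\eta_n)$, and
\[
E_n=[\tilde\theta-\hat\sigma a_n,\ \tilde\theta+\hat\sigma a_n].
\]
The next result contains Theorems 8--10 of PS.

\begin{theorem}
\label{unknown}
For hard-thresholding and the adaptive LASSO assume that $\eta_n\to0$; for the LASSO no assumption is needed. Then for every sequence $a_n=b_n\geq0$,
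\[
\inf_{\theta\in\mathbb{R}}P_{n,\theta,\sigma}(\theta\in E_n)-\inf_{\theta\in\mathbb{R}}P_{n,\theta,\sigma}(\theta\in C_n)\to0
\qquad\text{as }n\to\infty.
\]
The same holds for the open and half-open versions of the intervals.
\end{theorem}

\appendix

\section{Appendix}

Throughout we measure in units of $\sigma n^{-1/2}$. By homogeneity, the estimator becomes $t(X)=t(X;\eta)$, where $X=\theta+Z$ and $Z$ is standard normal. The interval becomes $[t(X)-a,\,t(X)+b]$. Here $(\eta,a,b)=n^{1/2}(\eta_n,a_n,b_n)$, and $\theta$ now denotes the rescaled mean. We write $c(a,b)$ for the infimal coverage probability.

For $r\geq0$ let
\[
K(m,r)=\Phi(m+r)-\Phi(m-r)
\]
be the probability that $Z$ lies in an interval with midpoint $m$ and half-length $r$. It is even in $m$ and increasing in $r$. For $r>0$ it is strictly decreasing in $|m|$, since $\phi(m+r)<\phi(m-r)$ when $m>0$.

\bigskip

\noindent\textbf{Proof of Proposition \ref{cover}:} Put
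\[
L=a+b,\qquad m_L=\frac{\eta+d(L)}{2}\geq0,\qquad r_L=\frac{L+d(L)-\eta}{2}\geq0.
\]
The numbers $|a-b|/2+m_L\pm r_L$ are $\max(a,b)+d(L)$ and $\eta-\min(a,b)$. Thus (\ref{formula}) says that
\begin{equation}
c(a,b)=K\bigl(|a-b|/2+m_L,\ r_L\bigr).  \label{K}
\end{equation}

Coverage is the event $\theta-b\leq t(X)\leq\theta+a$. For $u\geq0$ define
\[
I(u)=\bigl(-b+d(u),\ a+d(u+L)\bigr].
\]
If $\theta=b+u$ with $u>0$, then $t(X)=u$ has probability zero. Coverage is then almost surely the event $u<t(X)\leq u+L$, and by (\ref{inv}) this is the event $Z\in I(u)$. If $0\leq\theta\leq b$, then $Z\in I(0)$ implies coverage. Indeed, $Z>-b$ gives $t(X)\geq\min(X,0)\geq\theta-b$, while $Z\leq a+d(L)\leq a+d(\theta+a)$ gives $t(X)\leq\theta+a$ by (\ref{inv}).

Since $d$ is convex, $d(u+L)-d(u)\geq d(L)-d(0)$. Since $d$ is nonnegative and nonincreasing, $0\leq d(u)+d(u+L)\leq d(0)+d(L)$. Hence, for every $u\geq0$,
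\begin{align*}
\text{half-length of }I(u)&=\tfrac12\bigl(L+d(u+L)-d(u)\bigr)\geq r_L,\\
|\text{midpoint of }I(u)|&=\tfrac12\bigl|a-b+d(u)+d(u+L)\bigr|\leq|a-b|/2+m_L.
\end{align*}
The right-hand side of (\ref{K}) is therefore a lower bound for the coverage probability at every $\theta\geq0$.

Because $t$ is odd, the coverage probability is unchanged when $(\theta,a,b)$ is replaced by $(-\theta,b,a)$. The bound is symmetric in $a$ and $b$, so it holds for all $\theta$, and to show that it is sharp we may assume $a\geq b$. In that case both displayed inequalities are equalities at $u=0$. Letting $\theta\downarrow b$ proves (\ref{K}). $\ \blacksquare$

\bigskip

\noindent\textbf{Proof of Theorem \ref{main}:} Let $F(a)$ be the left-hand side of the relevant equation among (\ref{eqS})--(\ref{eqA}). That is, $F(a)=\Phi(a-\eta)-\Phi(-k(a))$ with
\[
k_S(a)=a+\eta,\qquad k_H(a)=a,\qquad k_A(a)=\sqrt{a^2+\eta^2}.
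\]
On $[0,\infty)$ the function $F$ is continuous and strictly increasing, with $F(0)\leq0$ and limit $1$. So $F=\delta$ has a unique solution $a^\ast$. We have $a+d(2a)=k(a)$ except for hard-thresholding with $a<\eta/2$, where (\ref{formula}) vanishes and $F(a)<0$. Thus $c(a,a)=\max(F(a),0)$ in all cases. In particular, $c(a^\ast,a^\ast)=\delta$.

Now suppose $c(a,b)\geq\delta$. Then $r_L>0$, and (\ref{K}) gives
\[
\delta\leq c(a,b)\leq K(m_L,r_L)=c(L/2,L/2)=F(L/2),
\]
where the second inequality is strict unless $a=b$. Hence $L\geq2a^\ast$, with equality only if $a=b=a^\ast$.

Finally, $F_H(\eta/2)=0$ gives $a_H^\ast>\eta/2$. For $a>0$ we have $k_H(a)<k_A(a)<k_S(a)$, so
\[
F_H(a)<F_A(a)<F_S(a)=K(\eta,a)<K(0,a)=2\Phi(a)-1.
\]
The points at which these increasing functions equal $\delta$ come in the reverse order, which is (\ref{order}). $\ \blacksquare$

\bigskip

\noindent\textbf{Proof of Theorem \ref{unknown}:} Take $b=a$ and let $V=\hat\sigma/\sigma$, which is independent of $Z$. Put $q=P(Z/V\in I(0))$ and recall that $c(a,a)=P(Z\in I(0))$. The distribution function of the Student variable $Z/V$ converges uniformly to $\Phi$, so $q-c(a,a)\to0$.

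Given $V$, we are in the known-variance case with $(V\eta,Va)$ in place of $(\eta,a)$. Proposition \ref{cover} and homogeneity show that the coverage probability $\tilde p(\theta)$ of $E_n$ is at least $q$ for every $\theta$. It remains to show that $\inf_\theta\tilde p(\theta)\leq q+o(1)$.

On the event $\theta>Va$, coverage is almost surely equivalent to $Z\in V\cdot I(u)$ with $u=\theta/V-a$. For the LASSO $I(u)=I(0)$, so $\tilde p(\theta)\to q$ as $\theta\to\infty$, and this case is complete. In general, $d(u)\geq\eta-u$ and $d(u+2a)\leq d(2a)$. Hence $V\cdot I(u)\setminus V\cdot I(0)$ lies in an interval of length $Vu=\theta-Va$. Since $\phi\leq1$,
\[
\tilde p(\theta)\leq q+P(Va\geq\theta)+\mathbb{E}|\theta-Va|.
\]
Now $a^2\,\mathbb{E}(V-1)^2\leq na_n^2\,\mathbb{E}(V^2-1)^2=2na_n^2/(n-1)\leq4a_n^2$. The Chebyshev and Cauchy--Schwarz inequalities give, for every $\varepsilon>0$,
\[
\tilde p(a+\varepsilon)\leq q+4a_n^2/\varepsilon^2+\varepsilon+2a_n.
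\]
Let $\rho_n=\eta_n+n^{-1/4}$, which tends to zero. If $a_n\leq\rho_n$, the choice $\varepsilon=\rho_n^{1/2}$ yields $\inf_\theta\tilde p(\theta)-q\leq6\rho_n+\rho_n^{1/2}$. If $a_n>\rho_n$, then $I(0)$ contains $[-n^{1/4},n^{1/4}]$, and so $\inf_\theta\tilde p(\theta)-q\leq1-q\leq P(|Z/V|>n^{1/4})$. Both bounds tend to zero.

For $a>0$, an open or half-open interval lies between the closed intervals with half-lengths $a'<a$ and $a$. The lower bounds $c(a,a)$ and $q$ are continuous in $a$, so they remain valid for it, as do the upper bounds. For $a=0$ such an interval is empty and the claim is trivial. $\ \blacksquare$

\section*{References}

\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{2pt}}

\item Amann, N. and U. Schneider (2023): Uniform asymptotics and confidence regions based on the adaptive Lasso with partially consistent tuning. \emph{Econometric Theory} 39. arXiv:1810.02665.

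\item Anderson, T. W. (1955): The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities. \emph{Proceedings of the American Mathematical Society} 6, 170--176.

\item Ewald, K. and U. Schneider (2018): Uniformly valid confidence sets based on the Lasso. \emph{Electronic Journal of Statistics} 12. arXiv:1507.05315.

\item Fan, J. and R. Li (2001): Variable selection via nonconcave penalized likelihood and its oracle properties. \emph{Journal of the American Statistical Association} 96, 1348--1360.

\item Gao, H.-Y. and A. G. Bruce (1997): WaveShrink with firm shrinkage. \emph{Statistica Sinica} 7, 855--874.

\item P\"{o}tscher, B. M. (2009): Confidence sets based on sparse estimators are necessarily large. \emph{Sankhy\={a}} 71-A. arXiv:0711.1036.

\item P\"{o}tscher, B. M. and H. Leeb (2009): On the distribution of penalized maximum likelihood estimators: the LASSO, SCAD, and thresholding. \emph{Journal of Multivariate Analysis} 100, 2065--2082.

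\item P\"{o}tscher, B. M. and U. Schneider (2009): On the distribution of the adaptive LASSO estimator. \emph{Journal of Statistical Planning and Inference} 139. arXiv:0801.4627.

\item P\"{o}tscher, B. M. and U. Schneider (2010): Confidence sets based on penalized maximum likelihood estimators in Gaussian regression. \emph{Electronic Journal of Statistics} 4, 334--360. arXiv:0806.1652.

\item Schneider, U. (2016): Confidence sets based on thresholding estimators in high-dimensional Gaussian regression models. \emph{Econometric Reviews} 35. arXiv:1308.3201.

\item Tibshirani, R. (1996): Regression shrinkage and selection via the lasso. \emph{Journal of the Royal Statistical Society, Series B} 58, 267--288.

\item Zou, H. (2006): The adaptive lasso and its oracle properties. \emph{Journal of the American Statistical Association} 101, 1418--1429.

\end{list}

\end{document}
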